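# When is a probabilistic powerdomain an FS-domain?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen classified the dcpos whose probabilistic powerdomains are RB-domains. We extend the classification to FS-domains, for probability, subprobability and extended valuations on arbitrary dcpos. The resulting class strictly contains the FS-domains. It is the largest class of domains closed under the function spaces $[P\to\mathcal V_{\le1}Q]$. For dcpos of finite width, membership is an elementary order condition. For ladders with levels of sizes $w_n$, it holds exactly when $\sum 1/w_n=\infty$.

## 1. Introduction

For a dcpo $P$, let $\mathcal V_1P$, $\mathcal V_{\le1}P$ and $\mathcal VP$ be the dcpos of continuous probability, subprobability and $[0,\infty]$-valued valuations. A *domain* is a continuous dcpo, not necessarily pointed. A *fork* is a triple $a,b\le t$ with $a,b$ incomparable.

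A Scott-continuous map $f:D\to D$ is *finitely separated* if there is a finite $M\subseteq D$ such that every $d$ satisfies $f(d)\le m\le d$ for some $m\in M$. A dcpo is an *FS-domain* if its identity is a directed supremum of such maps. Every RB-domain is FS, and the pointed FS-domains form a maximal cartesian closed category of pointed domains [AJ, Ju].

### Previous results

- Chen [C] proved that each of $\mathcal V_{\le1}P$ and $\mathcal VP$ is RB if and only if it is a pointed bc-domain, if and only if $P$ has no fork. For $\mathcal V_1P$ one also needs a least element in $P$.
- Jung and Tix [JT] showed that the probabilistic powerdomains of finite trees and finite reversed trees are FS. Chen, Kou and Lyu [CKL] extended this to all finite posets, and to a cartesian closed class of FS-domains.
- The strongest result so far is due to Xi, Shen and Zhao [XSZ]: if $P$ is a pointed FS-domain, then $\mathcal V_{\le1}P$ and $\mathcal V_1P$ are FS.

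These FS results are sufficient conditions, and in all of them $P$ is itself FS. To my knowledge, no necessary and sufficient condition was known.

### New results

A valuation is *concentrated on* a Scott-closed set if it vanishes on the complement.

**Definition.** A domain $P$ is *stochastically FS* if, for every finite list $u_i\ll x_i$ in $P$ and every $c\in(0,1)$, there are a monotone map $k:P\to\mathcal V_{\le1}P$ and a finite set $G\subseteq P$ such that

- **(K1)** $k(x)$ is concentrated on ${\downarrow}(G\cap{\downarrow}x)$ for every $x\in P$;
- **(K2)** $k(x_i)\ge c\,\delta_{u_i}$ for every $i$.

Every FS-domain is stochastically FS: take $k(x)=\delta_{f(x)}$ for a suitable finitely separated $f$.

**Theorem A.** *Let $P$ be a nonempty dcpo. Let $\mathcal W$ be $\mathcal V$ or $\mathcal V_{\le1}$, or let $\mathcal W=\mathcal V_1$ with $P$ pointed. The following are equivalent.*

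1. *$\mathcal WP$ is an FS-domain.*
2. *$[\mathcal WP\to\mathcal WP]$ is continuous.*
3. *$[P\to\mathcal WP]$ is continuous.*
4. *$P$ is a stochastically FS domain.*

*If $P$ is not pointed, then $\mathcal V_1P$ is not FS.*

By (2), this determines exactly when the pointed dcpo $\mathcal WP$ belongs to any cartesian closed full subcategory of domains. The next two theorems make the criterion explicit.

**Theorem B.** *A dcpo of finite width is stochastically FS if and only if it is continuous and every upper bound of two elements lies above a minimal upper bound of them.*

For integers $w_n\ge2$, the *ladder* $L(w)$ is the ordinal sum
$$\{\bot\}<A_1<A_2<\cdots<\{\top\},$$
where $A_n$ is an antichain of size $w_n$. It is a Lawson-compact algebraic domain. The case $w_n=2$ is a classical example of a non-bifinite domain.

**Theorem C.** *No ladder is an FS-domain. Each of $\mathcal V_1L(w)$, $\mathcal V_{\le1}L(w)$ and $\mathcal VL(w)$ is an FS-domain if and only if $\sum_n1/w_n=\infty$.*

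So Theorem A strictly extends [XSZ]. It also covers extended valuations, which [XSZ] does not treat. The ladders with $w_n=n+1$ and $w_n=2^n$ have the same finite subposets. Hence, unlike Chen's classification, the FS classification cannot be given by forbidden finite subposets, even among Lawson-compact algebraic domains.

**Corollary D.** *The stochastically FS domains are closed under finite products, $\mathcal V_{\le1}$, $\mathcal V$, and $(P,Q)\mapsto[P\to\mathcal V_{\le1}Q]$. Every class of domains closed under the last operation consists of stochastically FS domains.*

The last operation interprets function types in call-by-value probabilistic languages. Thus there is a largest class of domains that supports it.

**Sources of the methods.** Section 3 follows the scheme of [XSZ]: finitely many profiles, logarithmic weights, compensating masses and rounding. We adapt it to random, merely monotone approximations and to unbounded mass. Section 4 adapts ideas from Jung's classification of cartesian closed categories of domains [Ju; AJ, §4.3]. Lemma 6.3 is a form of Higman's theorem [H], proved by Nash-Williams' method [NW].

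## 2. Preliminaries

Write $|\mu|=\mu(P)$, $\eta(x)=\delta_x$, ${\Uparrow}u=\{x:u\ll x\}$ and ${\Uparrow}H=\bigcup_{u\in H}{\Uparrow}u$. A *simple* valuation is a finite sum $\sum r_i\delta_{x_i}$ with $0\le r_i<\infty$. Directed suprema of valuations are computed pointwise on open sets. We use the following standard facts.

- **(F1)** If $P$ is a domain, then $\mathcal VP$ is a domain with the simple valuations as a basis. If $\sigma\le\tau$ are simple, then $\tau$ is reached from $\sigma$ in finitely many steps. Each step adds mass at a point or moves mass from a point $x$ to a point $y\ge x$. This is the splitting lemma [J; G, §IV-9].
- **(F2)** $[P\to\mathcal WQ]$ is a Scott-continuous retract of $[\mathcal WP\to\mathcal WQ]$. The section sends $f$ to $f^\dagger$, where $f^\dagger(\mu)(U)=\int f(x)(U)\,d\mu(x)$. The retraction is $h\mapsto h\circ\eta$ [J, GJT].
- **(F3)** A finitely separated map satisfies $f(d)\ll d$, and FS-domains are continuous. Continuity and the FS property pass to retracts and to Scott-closed subsets. The function space of two pointed FS-domains is FS [AJ; G, §II-2].

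**Lemma 2.1.** *Let $A$ be finite, and let $\nu$ be a valuation of finite mass concentrated on ${\downarrow}A$. Then $\nu\le\sum_{g\in A}r_g\delta_g$ for some $r_g\ge0$ with $\sum r_g=|\nu|$.*

*Proof.* Write $A=\{g_1,\dots,g_l\}$. Put $O_j=P\setminus{\downarrow}\{g_1,\dots,g_j\}$ and $r_{g_j}=\nu(O_{j-1})-\nu(O_j)$. Since $O_0=P$ and $\nu(O_l)=0$, every open $U$ satisfies
$$\nu(U)=\sum_j\bigl(\nu(U\cap O_{j-1})-\nu(U\cap O_j)\bigr).$$
The $j$th term is at most $r_{g_j}$ by modularity, and it is zero if $g_j\notin U$. ∎

**Lemma 2.2** ([XSZ], after [CKL]). *Let $D$ be a domain. Suppose that for every finite list $a_j\ll d_j$ there is a finitely separated $f$ with $a_j\le f(d_j)$ for all $j$. Then $D$ is FS.*

*Proof.* The square $f^2$ of a finitely separated map is finitely separated. By interpolation the squares also satisfy the hypothesis, so their supremum is the identity.

To see that they are directed, let $f_1,f_2$ be separated by $M_1,M_2$. Since $f_i(m)\ll m$, there is $f$ with $f_i(m)\le f^2(m)$ for $m\in M_i$ and $i=1,2$. If $f_i(d)\le m\le d$, then $f_i^2(d)\le f_i(m)\le f^2(m)\le f^2(d)$. ∎

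## 3. Sufficiency

**Proposition 3.1.** *If $P$ is stochastically FS, then $\mathcal VP$ is FS.*

*Proof.* We verify the hypothesis of Lemma 2.2 for a finite list $\nu_j\ll\mu_j$ in $\mathcal VP$.

**Step 1: parameters.** Choose simple valuations $\sigma_j=\sum_ir_{ji}\delta_{x_{ji}}$, with all $r_{ji}>0$, such that $\nu_j\ll\sigma_j\ll\mu_j$. Each $\sigma_j$ is the directed supremum of the valuations $c^2\sum_ir_{ji}\delta_{u_{ji}}$ with $c<1$ and $u_{ji}\ll x_{ji}$. Fix $c\in(0,1)$ and $u_{ji}$ for which these valuations lie above the $\nu_j$.

Take $k,G$ as in the definition, for $c$ and the pairs $u_{ji}\ll x_{ji}$. Let $\hat k$ be the linear extension of $k$ to simple valuations. Then
$$\nu_j\le c\,\hat k(\sigma_j).\tag{1}$$

Let $n=|G|$. Choose

- $\varepsilon\in(0,1)$ with $c(1+3\varepsilon n2^n)\le1$;
- $\theta>0$ smaller than every $r_{ji}$;
- $\beta>0$ at least as large as every $|\sigma_j|$.

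For $A\subseteq G$ put $\theta_A=\theta(\varepsilon2^{-n})^{|A|}$. Then
$$\sum_{A\subsetneq B\subseteq G}\theta_B\le\varepsilon\theta_A.\tag{2}$$
Put $M=\beta e^{1/\varepsilon}$. Define a continuous nonincreasing function by
$$\chi(t)=\begin{cases}1,&0\le t\le\beta,\\ 1-\varepsilon\log(t/\beta),&\beta\le t\le M,\\ 0,&t\ge M.\end{cases}$$

**Step 2: the map on simple valuations.** Put $\pi(x)=G\cap{\downarrow}x$. For a simple $\sigma$ and $A\subseteq G$, let $\sigma_A$ be the part of $\sigma$ carried by the points $x$ with $\pi(x)=A$. Put
$$t_A=\sum_{B\supseteq A}|\sigma_B|,\qquad b_A=\sum_{g\in A}\delta_g .$$
From (K1) and the definitions,
$$k(x)\le b_{\pi(x)},\qquad \hat k(\sigma_A)\le t_Ab_A,\qquad t_A\delta_g\le\sigma\quad(g\in A).\tag{3}$$
Call $A$ *active* if $t_A>\theta_A$. Define
$$\psi_A=\varepsilon\min(t_A,M)+\sum_{B\supsetneq A}\min(t_B,\theta_B),$$
$$T_A=\chi(t_A)\,\hat k(\sigma_A)+\psi_Ab_A,\qquad \Phi(\sigma)=\sum_{A\text{ active}}T_A .$$

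**Step 3: $\Phi$ is monotone.** By (F1), it suffices to consider paths
$$\sigma(s)=\rho+(h-s)\delta_x+s\delta_y\quad(x\le y)\qquad\text{and}\qquad\sigma(s)=\rho+s\delta_y,$$
where $\rho$ is simple and $0\le s\le h$. Put $X=\pi(x)$ and $Y=\pi(y)$, so that $X\subseteq Y$. Each $t_A$ is affine in $s$, with slope $t_A'\in\{0,1\}$.

Cut $[0,h]$ at the finitely many points where a nonconstant $t_A$ equals $\theta_A$, $\beta$ or $M$. In the interior of each piece, the family $\mathcal A$ of active sets is constant. The active family at the left endpoint is contained in $\mathcal A$, and the one at the right endpoint contains $\mathcal A$.

Fix an open set $U$. Every $T_A(U)$ is nonnegative and continuous in $s$. So it suffices to show that $\sum_{A\in\mathcal A}T_A(U)$ has nonnegative derivative inside the piece. This derivative is the value at $U$ of
$$\begin{aligned}
&\sum_{A\in\mathcal A,\ t_A'=1}\Bigl(\chi'(t_A)\,\hat k(\sigma_A)+\varepsilon\,\mathbf 1[t_A<M]\,b_A\Bigr)\\
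&+\sum_{A\in\mathcal A}\#\{B\supsetneq A:\ t_B'=1,\ t_B<\theta_B\}\;b_A\\
&+\mathbf 1[Y\in\mathcal A]\,\chi(t_Y)k(y)\;-\;\mathbf 1[X\in\mathcal A]\,\chi(t_X)k(x).
\end{aligned}$$
For the second kind of path, the last term is absent.

The first line is nonnegative by (3), because $t\chi'(t)\ge-\varepsilon\,\mathbf 1[t<M]$. It remains to absorb the last term when $X\in\mathcal A$.

- Suppose $Y\in\mathcal A$. Since $t_Y\le t_X$ and $k$ is monotone, $\chi(t_Y)k(y)\ge\chi(t_X)k(x)$.
- Suppose $Y\notin\mathcal A$. Then $Y\supsetneq X$, $t_Y'=1$ and $t_Y<\theta_Y$. So the second line is at least $b_X$, and $b_X\ge k(x)$.

**Step 4: rounding.** By Lemma 2.1, there are $r_{A,g}\ge0$ with $\sum_{g\in A}r_{A,g}\le|\sigma_A|$ and
$$\hat k(\sigma_A)\le\sum_{g\in A}r_{A,g}\delta_g\le\sigma_A .\tag{4}$$
The second inequality holds because each $g\in A$ lies below every point carrying $\sigma_A$.

For active $A$ and $g\in A$, round $\chi(t_A)r_{A,g}+\psi_A$ up to the nearest integer multiple $a_{A,g}$ of $\varepsilon\theta_A$. Put
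$$m(\sigma)=c\sum_{A\text{ active}}\ \sum_{g\in A}a_{A,g}\delta_g .$$
We have $\chi(t_A)r_{A,g}\le\chi(t_A)t_A\le M$ and $\psi_A\le\varepsilon M+\varepsilon\theta_A$. Hence $m$ takes only finitely many values.

By (2) and $\theta_A<t_A$, we also have $a_{A,g}\le r_{A,g}+3\varepsilon t_A$. Now (3) and (4) give
$$c\,\Phi(\sigma)\le m(\sigma)\le c(1+3\varepsilon n2^n)\,\sigma\le\sigma .\tag{5}$$

**Step 5: extension.** Define
$$f(\mu)=\sup\{c\,\Phi(\sigma):\sigma\text{ simple},\ \sigma\ll\mu\}.$$
This is the usual extension of a monotone map from a basis, so it is Scott-continuous.

For fixed $\mu$, the map $m$ partitions the directed set of simple $\sigma\ll\mu$ into finitely many classes. One class is cofinal. If $m_0$ is the value of $m$ on it, then (5) gives $f(\mu)\le m_0\le\mu$. So $f$ is finitely separated.

Finally, take $\sigma=\sigma_j$. Every $A$ with $\sigma_A\neq0$ satisfies $\theta_A<t_A\le\beta$. Hence $\Phi(\sigma_j)\ge\hat k(\sigma_j)$, and (1) gives $f(\mu_j)\ge\nu_j$. ∎

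## 4. Necessity

Throughout this section, $P$ is a nonempty dcpo such that $[P\to\mathcal V_{\le1}P]$ is continuous.

**Lemma 4.1.** *$P$ is continuous.*

*Proof.* The dcpo $\mathcal V_{\le1}P$ is a retract of the function space, so it is continuous. Let $x\in U$ with $U$ open. Choose $\nu\ll\delta_x$ with $\nu(U)>0$. Then $N=\{y:\nu\ll\delta_y\}$ is an open neighbourhood of $x$.

For $y\in N$, the open set $P\setminus{\downarrow}y$ is $\nu$-null. By modularity and Scott continuity, the union of these sets is null, so it does not contain $U$. Thus some $u\in U$ satisfies $N\subseteq{\uparrow}u$.

Consider the elements $u$ with $x\in\operatorname{int}{\uparrow}u$. They are way below $x$, and we have shown that every open neighbourhood of $x$ contains one. Hence they form a directed set with supremum $x$. ∎

**Lemma 4.2.** *Suppose $P$ has a fork. For every ultrafilter $\mathfrak U$ on $P$, the set*
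$$J=\{u:\ {\Uparrow}p\in\mathfrak U\text{ for some }p\gg u\}$$
*is empty or directed.*

*Proof.* Let $a,b\le t$ be a fork. Put $O_a=P\setminus{\downarrow}b$ and $O_b=P\setminus{\downarrow}a$, so that $a\in O_a\setminus O_b$ and $b\in O_b\setminus O_a$. Then
$$\nu\le\tfrac12\delta_t\ \text{ and }\ \nu\le\tfrac12(\delta_a+\delta_b)\quad\Longrightarrow\quad\nu(O_a)+\nu(O_b)\le\tfrac12 ,\tag{6}$$
because such a $\nu$ has mass at most $\frac12$ and vanishes on $O_a\cap O_b$.

Let $u\ll p$ and $v\ll q$ with ${\Uparrow}p,{\Uparrow}q\in\mathfrak U$. Put $U={\Uparrow}u$ and $V={\Uparrow}v$, and define
$$f(x)=\tfrac12\mathbf 1[x\in U]\,\delta_a+\tfrac12\mathbf 1[x\in V]\,\delta_b .$$
For finite $H\subseteq U\cap V$, define
$$f_H(x)=\begin{cases}\delta_t,&x\in{\Uparrow}H,\\ \frac12\delta_t,&x\in(U\cap V)\setminus{\Uparrow}H,\\ f(x),&x\notin U\cap V.\end{cases}$$
All these maps are Scott-continuous, since each depends monotonically on membership in finitely many open sets. The family $(f_H)$ is directed. Its supremum is at least $f$, because the sets ${\Uparrow}H$ cover $U\cap V$.

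Choose $g\ll f$ with $g(p)(O_a)>\frac14$ and $g(q)(O_b)>\frac14$. Then $g\le f_H$ for some $H$. If $x\ge p,q$ and $x\notin{\Uparrow}H$, then $g(x)$ violates (6). Hence ${\uparrow}p\cap{\uparrow}q\subseteq{\Uparrow}H$, and so ${\Uparrow}h\in\mathfrak U$ for some $h\in H$.

The elements way below $h$ form a directed subset of $J$ containing $u$ and $v$. ∎

**Proposition 4.3.** *$P$ is stochastically FS.*

*Proof.* Fix $u_i\ll x_i$ and $c\in(0,1)$.

If $P$ has no fork, let $G$ be the set of the $u_i$. Each $G\cap{\downarrow}x$ is a chain. Let $k(x)$ be the Dirac valuation at its maximum, or $0$ if it is empty. This satisfies the definition.

Now suppose $P$ has a fork. Choose $l\ll\frac12\eta$ in $[P\to\mathcal V_{\le1}P]$ with $2l(x_i)({\Uparrow}u_i)>c$ for all $i$. Put $k=2l\le\eta$. Every open set containing $u_i$ contains ${\Uparrow}u_i$, so (K2) holds.

Suppose that (K1) fails for every finite $G$. Then the sets
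$$N_G=\{x:\ k(x)\text{ is not concentrated on }{\downarrow}(G\cap{\downarrow}x)\}$$
are nonempty and decrease as $G$ grows. So some ultrafilter $\mathfrak U$ contains them all. Let $J$ be as in Lemma 4.2.

Assume first that $J\ne\varnothing$, and let $z=\sup J$. If ${\Uparrow}v\in\mathfrak U$, then every element way below $v$ is in $J$, so $v\le z$. For $u\in J$ and finite $H\subseteq P\setminus{\downarrow}z$, it follows that ${\Uparrow}u\setminus{\Uparrow}H\in\mathfrak U$. For such $u,H$ put
$$h_{u,H}(x)=\tfrac12\delta_u+\tfrac12\mathbf 1[x\in{\Uparrow}H]\,\delta_x .$$
These maps form a directed family in $[P\to\mathcal V_{\le1}P]$. Its supremum at $x$ is
$$\tfrac12\delta_z+\tfrac12\mathbf 1[x\not\le z]\,\delta_x\ \ge\ \tfrac12\delta_x .$$
Hence $l\le h_{u,H}$ for some $u,H$. For $x\in{\Uparrow}u\setminus{\Uparrow}H$ we get $k(x)\le\delta_u$ and $u\le x$. So ${\Uparrow}u\setminus{\Uparrow}H$ and $N_{\{u\}}$ are disjoint members of $\mathfrak U$, a contradiction.

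If $J=\varnothing$, no set ${\Uparrow}v$ belongs to $\mathfrak U$. Repeat the argument with the term $\frac12\delta_u$ omitted and with $H$ ranging over all finite subsets of $P$. Then $k$ vanishes on some $P\setminus{\Uparrow}H\in\mathfrak U$, which contradicts $N_\varnothing\in\mathfrak U$. ∎

## 5. Proofs of Theorem A and Corollary D

*Proof of Theorem A.* Since $\mathcal WP$ is pointed, (1)⇒(2)⇒(3) follows from (F2) and (F3).

(4)⇒(1). By Proposition 3.1, $\mathcal VP$ is FS. So is its Scott-closed subset $\mathcal V_{\le1}P$. If $P$ is pointed, then $\mathcal V_1P$ is a retract of $\mathcal V_{\le1}P$ via $\mu\mapsto\mu+(1-|\mu|)\delta_\bot$.

(3)⇒(4). For $\mathcal V_{\le1}$ this is Proposition 4.3. The case of $\mathcal V$ follows, because $[P\to\mathcal V_{\le1}P]$ is Scott-closed in $[P\to\mathcal VP]$.

For $\mathcal V_1$, put $Q=P\setminus\{\bot\}$, which we may assume nonempty. The open sets of $Q$ are the proper open sets of $P$, so $\mathcal V_1P\cong\mathcal V_{\le1}Q$. The maps sending $\bot$ to $\delta_\bot$ form a Scott-closed subset of $[P\to\mathcal V_1P]$ isomorphic to $[Q\to\mathcal V_{\le1}Q]$. Hence $Q$ is stochastically FS. So is $P$: given $k,G$ for $Q$, add $\bot$ to $G$, send $\bot$ to $\delta_\bot$, and put the missing mass of each $k(x)$ at $\bot$.

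For the last assertion, suppose $\mathcal V_1P$ is FS. A separating set is then a finite subset of $\mathcal V_1P$ with an element below every valuation. By [C, Lemma 3.1 and Proposition 3.2], such a set exists only if $P$ has a least element. ∎

*Proof of Corollary D.* The empty dcpo is trivial, so let $P,Q$ be nonempty and stochastically FS. Their subprobability and extended powerdomains are FS by Theorem A. So is $[P\to\mathcal V_{\le1}Q]$, by (F2) and (F3). All of these are therefore stochastically FS.

Given $(k,G)$ for $P$ and $(l,H)$ for $Q$, use the product valuations $k(x)\otimes l(y)$ and the set $G\times H$. They satisfy the definition on $P\times Q$, with $c^2$ in place of $c$.

The last assertion is (3)⇒(4) of Theorem A. ∎

## 6. Ladders and finite width

Order the finitely supported subprobability measures on a poset $S$ by their values on upper sets. A *descent* on $S$ is a monotone map $k$ from $S$ to these measures such that $k(x)$ is supported in ${\downarrow}x$. It is *finite* if the union of all the supports is finite. Write $k(a,a)$ for the mass of $k(a)$ at $a$.

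We use three elementary properties.

- A finite descent on a domain satisfies (K1), with $G$ the union of the supports.
- A descent on a lower subset of $S$ extends to $S$ by setting $k(x)=\delta_x$ outside it.
- Descents compose as Markov kernels, and $(lk)(a,a)\ge l(a,a)\,k(a,a)$. The composite is monotone because $x\mapsto l(x)(U)$ is nonnegative and monotone for each upper set $U$.

The next lemma enlarges a small initial loss of mass, step by step, until the descent becomes finite.

**Lemma 6.1.** *Let $S=S_0\supseteq S_1\supseteq\dots\supseteq S_R$ be upper sets of a poset $S$, with $S\setminus S_R$ finite. For $1\le m\le R$, let $\varphi_{m,1},\dots,\varphi_{m,d_m}:S_m\to S$ be monotone maps with finite image and with $\varphi_{m,i}(y)\le y$. Assume:*

- *(i) if $x\notin S_m$ and $x\le y\in S_m$, then $x\le\varphi_{m,i}(y)$ for some $i$;*
- *(ii) if $m<m'$, then every value of each $\varphi_{m,i}$ lies below every value of each $\varphi_{m',j}$.*

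*Let $0<\varepsilon<1$ satisfy $\varepsilon\prod_{m=1}^R(1+1/d_m)\ge1$. Then $S$ has a finite descent $l$ with $l(x)=(1-\varepsilon)\delta_x$ for $x\notin S_1$.*

*Proof.* Put $e_m=\min\bigl(1,\varepsilon\prod_{j=1}^m(1+1/d_j)\bigr)$. Then $e_0=\varepsilon$, $e_R=1$ and $e_m(1-1/d_m)\le e_{m-1}$.

Call the largest $m$ with $y\in S_m$ the *height* of $y$. For $y$ of height $m$, put
$$l(y)=(1-e_m)\delta_y+\frac{e_m}{d_m}\sum_{i=1}^{d_m}\delta_{\varphi_{m,i}(y)},$$
omitting the second term when $m=0$. Since $e_R=1$, the union of the supports is finite.

To check monotonicity, let $x\le y$ have heights $m\le m'$. The case $m=m'$ is clear. Let $m<m'$, and let $U$ be an upper set. If $U$ contains some $\varphi_{m,i}(x)$, then $l(y)(U)=1$ by (ii). Otherwise $l(x)(U)=(1-e_m)\mathbf 1[x\in U]$, and we may assume $x\in U$. By (i), some $\varphi_{m+1,i}(y)$ lies in $U$. If $m'>m+1$, then again $l(y)(U)=1$ by (ii). If $m'=m+1$, then
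$$l(y)(U)\ge1-e_{m+1}+e_{m+1}/d_{m+1}\ge1-e_m .\qquad∎$$

### Proof of Theorem C

Every element of $L=L(w)$ except $\top$ is compact. If $L$ were FS, some finitely separated $f$ would fix $A_1$ pointwise. Each element of $A_{n+1}$ is a minimal upper bound of $A_n$, so by induction $f$ would fix every $A_n$ pointwise. But every fixed point belongs to the finite separating set. So $L$ is not FS.

By Theorem A, it remains to decide when $L$ is stochastically FS.

**Suppose $\sum1/w_n=\infty$.** Given $u_i\ll x_i$ and $c$, choose $N\ge1$ such that no $u_i$ lies in ${\uparrow}A_{N+1}$. For $m\ge1$, put $S_m={\uparrow}A_{N+m}$, and let the $\varphi_{m,i}$ be the constant maps with values in $A_{N+m-1}$. Since $\prod(1+1/w_n)=\infty$, Lemma 6.1 applies with $\varepsilon=1-c$ for large $R$. The resulting finite descent satisfies $l(x_i)\ge l(u_i)=c\,\delta_{u_i}$.

**Suppose $\sum1/w_n<\infty$.** Choose $N$ with $\prod_{n\ge N}(1-1/w_n)>\frac12$. If $L$ were stochastically FS, there would be a monotone $k$ and a finite $G$ satisfying (K1), with $k(x)\ge\frac12\delta_x$ for all $x\in A_N$. Put
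$$p_n=\min_{x\in A_n}k(x)({\uparrow}x),\qquad\text{so that }p_N\ge\tfrac12 .$$

Let $y\in A_{n+1}$ attain $p_{n+1}$. Since $k(y)$ is concentrated on ${\downarrow}y$, we have $k(y)({\uparrow}A_{n+1})=p_{n+1}$. The open sets ${\uparrow}x$ with $x\in A_n$ intersect pairwise in ${\uparrow}A_{n+1}$. Each has $k(y)$-mass at least $p_n$, because $k$ is monotone. Modularity gives
$$1\ge k(y)({\uparrow}A_n)\ge p_{n+1}+w_n(p_n-p_{n+1}).$$
Equivalently, $(1-p_{n+1})(1-1/w_n)\le1-p_n$. By the choice of $N$, it follows that $p_n>0$ for every $n\ge N$.

On the other hand, (K1) forces $k(x)({\uparrow}x)=0$ for every compact $x\notin G$. Since $G$ is finite, this is a contradiction. ∎

### Proof of Theorem B

By Dilworth's theorem [D], a poset of finite width $w$ is a disjoint union of $w$ chains.

An infinite sequence $(z_n)$ is *bad* if there are no $i<j$ with $z_i\le z_j$. A *well partial order* is a poset with no bad sequence. Its lower sets satisfy the descending chain condition, and a product of two well partial orders is again one.

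Call a poset $Z$ *good* if, for every finite $F\subseteq Z$ and $c\in(0,1)$, it has a finite descent $k$ with $k(a,a)\ge c$ for all $a\in F$.

**Lemma 6.2.** *Every well partial order of finite width $w$ is good.*

*Proof.* Otherwise, let $Z$ be a minimal lower set that is not good. It is nonempty. From now on, upper sets are taken in $Z$.

If $Z$ were a union of two proper lower sets, we could extend their finite descents to $Z$ and compose them. The composite is finite, so $Z$ would be good. Hence $Z$ is directed. If $Z$ had a greatest element $z$, extending from $Z\setminus\{z\}$ would show that $Z$ is good. So $Z$ has no maximal element.

Fix $F$ and $c$, and cover $Z$ by chains $C_1,\dots,C_w\subseteq Z$. By directedness, choose $u_0\in Z$ that lies below no element of $F$ and below no element of any non-cofinal $C_i$.

For every $u\in Z$, the set ${\uparrow}u_0\setminus{\uparrow}u$ has an upper bound in $Z$. Indeed, it is covered by the cofinal chains. Each of these contains an element above $u$, and that element bounds the part of the chain outside ${\uparrow}u$.

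Now make the following choices.

1. By minimality of $Z$, take a finite descent $k_0$ on $Z\setminus{\uparrow}u_0$ with $k_0(a,a)\ge c$ on $F$. Let $G_0$ be the union of $F$ and all its supports.
2. Take $R$ with $(1-c)(1+1/w)^R\ge1$.
3. Take $u_0<u_1<\dots<u_{2R+1}$ such that $u_{n+1}$ is an upper bound of $G_0\cup({\uparrow}u_0\setminus{\uparrow}u_n)$.
4. Take a finite descent $k_1$ on $Z\setminus{\uparrow}u_{2R}$ with $k_1(a,a)\ge c$ on $F$.

Extend $k_0$ and $k_1$ to $Z$. Applying $k_1$ and then $k_0$ gives measures supported in a set
$$S=G_0\cup G_1\cup{\uparrow}u_{2R},$$
where $G_1\subseteq{\uparrow}u_0$ is finite. We may assume that $G_1$ contains every $u_n$. By choice 3,
$$x\in S,\ \ x\not\ge u_n\quad\Longrightarrow\quad x\le u_{n+1}\qquad(0\le n\le2R).\tag{7}$$

For $1\le m\le R$, put $S_m=S\cap{\uparrow}u_{2m}$ and
$$E_m=\{u_{2m}\}\cup\{x\in S\setminus S_m:\ x\ge u_{2m-1}\}.$$
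The set $E_m$ is finite, and by (7) it lies between $u_{2m-1}$ and $u_{2m+1}$. For $y\in S_m$ and $1\le i\le w$, define
$$\varphi_{m,i}(y)=\max\bigl(\{u_{2m-1}\}\cup(E_m\cap C_i\cap{\downarrow}y)\bigr).$$
This is the maximum of a finite chain. The maps $\varphi_{m,i}$ are monotone, have finite image, lie below the identity, and satisfy condition (ii) of Lemma 6.1.

For condition (i), let $x\in S\setminus S_m$ and $x\le y\in S_m$. Either $x\in E_m$, or $x\le u_{2m}$ by (7). In both cases $x$ lies below an element of $E_m\cap{\downarrow}y$, and hence below some $\varphi_{m,i}(y)$.

Lemma 6.1, with $\varepsilon=1-c$, gives a finite descent $l$ on $S$ with $l(a,a)=c$ on $F$. Then $lk_0k_1$ is a finite descent on $Z$ that keeps mass at least $c^3$ at each point of $F$. Since $c$ was arbitrary, $Z$ is good, a contradiction. ∎

**Lemma 6.3.** *Let $F$ be a finite subset of a poset of finite width. Let $K$ be the closure of $F$ under taking minimal upper bounds of pairs. Then $K$ is a well partial order.*

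*Proof.* Build $K$ from $F$ in stages. Each $z\in K\setminus F$ is a minimal upper bound of two *parents* $z',z''$ from earlier stages.

Suppose there is a bad sequence. Choose one, $(z_n)$, so that each $z_n$ has the least possible stage given $z_0,\dots,z_{n-1}$.

The parents of its terms form a well partial order. If not, let $(y_j)$ be a bad sequence with $y_j$ a parent of $z_{n_j}$. After dropping initial terms, we may assume that $n_0$ is the least $n_j$. Since $y_j\le z_{n_j}$, the sequence $z_0,\dots,z_{n_0-1},y_0,y_1,\dots$ is bad. This contradicts the choice of $z_{n_0}$.

The $z_n$ are distinct, so infinitely many lie outside $F$ and in a single chain. Among these there are $i<j$ with $z_i'\le z_j'$ and $z_i''\le z_j''$. Then $z_j$ is an upper bound of $z_i',z_i''$ that is comparable with their minimal upper bound $z_i$. Hence $z_i\le z_j$, a contradiction. ∎

*Proof of Theorem B.* Suppose $P$ is a domain of finite width with the stated property. Given $u_i\ll x_i$ and $c$, let $K$ be the closure of the set of the $u_i$ under minimal upper bounds of pairs. By Lemmas 6.2 and 6.3, $K$ has a finite descent $l$ with $l(u_i,u_i)\ge c$. Let $G$ be the union of its supports.

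By hypothesis, $K\cap{\downarrow}x$ is empty or directed for each $x\in P$. So we can define
$$k(x)=\sup\{l(a):a\in K\cap{\downarrow}x\}\in\mathcal V_{\le1}P,$$
with value $0$ in the empty case. This map is monotone. Each $l(a)$ in the supremum is supported in $G\cap{\downarrow}x$, which gives (K1). Also $k(x_i)\ge l(u_i)\ge c\,\delta_{u_i}$, which is (K2).

Conversely, let $P$ be stochastically FS, and let $y\ge p,q$. If $P$ has no fork, then $p$ and $q$ are comparable and there is nothing to prove. Otherwise Lemma 4.2 applies, by Theorem A.

Take a maximal chain $C$ of ${\uparrow}p\cap{\uparrow}q$ containing $y$. Take an ultrafilter containing all the sets $C\cap{\downarrow}v$ with $v\in C$, and let $J$ be as in Lemma 4.2. By interpolation, $J$ contains every element way below $p$ or $q$. Each $u\in J$ is a lower bound of $C$, since ${\Uparrow}u$ meets every $C\cap{\downarrow}v$.

Thus $\sup J$ is an upper bound of $p,q$ and a lower bound of $C$. By maximality of $C$, it is a minimal upper bound of $p,q$ below $y$. ∎

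## References

- **[AJ]** S. Abramsky and A. Jung, Domain theory, in *Handbook of Logic in Computer Science*, vol. 3, Oxford University Press, 1994.
- **[C]** Y. Chen, A note on probabilistic powerdomains, RB-domains, and bc-domains, arXiv:2607.04076, 2026.
- **[CKL]** Y. Chen, H. Kou and Z. Lyu, Finite-valuation approximable structures: a solution to the Jung–Tix problem of probabilistic powerdomains, arXiv:2608.03073, 2026.
- **[D]** R. P. Dilworth, A decomposition theorem for partially ordered sets, *Ann. of Math.* 51 (1950), 161–166.
- **[G]** G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove and D. S. Scott, *Continuous Lattices and Domains*, Cambridge University Press, 2003.
- **[GJT]** J. Goubault-Larrecq, X. Jia and C. Théron, A domain-theoretic approach to statistical programming languages, *J. ACM* 70 (2023).
- **[H]** G. Higman, Ordering by divisibility in abstract algebras, *Proc. London Math. Soc.* (3) 2 (1952), 326–336.
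- **[J]** C. Jones, *Probabilistic Non-Determinism*, PhD thesis, University of Edinburgh, 1990.
- **[Ju]** A. Jung, The classification of continuous domains, *Proc. LICS*, 1990.
- **[JT]** A. Jung and R. Tix, The troublesome probabilistic powerdomain, *Electron. Notes Theor. Comput. Sci.* 13 (1998), 70–91.
- **[NW]** C. St. J. A. Nash-Williams, On well-quasi-ordering finite trees, *Proc. Cambridge Philos. Soc.* 59 (1963), 833–835.
- **[XSZ]** X. Xi, C. Shen and D. Zhao, Probabilistic powerdomains of pointed FS-domains are FS-domains, arXiv:2610.25051, 2026.
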